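# Explicit and nearly optimal convex programs for the Calderón problem with finitely many unknowns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrach proved that the Calderón problem for piecewise constant conductivities is equivalent to a convex semidefinite program. His proof determines neither the cost vector, nor the number of measurements, nor the stability constant. For planar square and polar grids we give formulas for all three. With $n$ pixels of size about $n^{-1/2}$, a Gaussian cost and $O(n\log n)$ trigonometric currents suffice, and the stability constant is $\exp O(n\log n)$. On polar grids we prove that the number of these currents and the exponent in the weights are optimal up to the logarithm. In every dimension, we extend Harrach's theorem to arbitrary finite-dimensional spaces of piecewise analytic conductivities and give a quantitative version for voxel grids.

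## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\Sigma\subset\partial\Omega$ be nonempty and relatively open. Write $L^2_\diamond(\Sigma)$ for the real $L^2$ functions with mean zero. For a conductivity $\sigma$ and a current $g\in L^2_\diamond(\Sigma)$, let $u^g_\sigma$ have mean zero on $\Sigma$ and solve
$$\int_\Omega\sigma\nabla u^g_\sigma\cdot\nabla v=\int_\Sigma gv\qquad(v\in H^1(\Omega)).$$
The Neumann-to-Dirichlet operator is $\Lambda(\sigma)g=u^g_\sigma|_\Sigma$. For a space $X$ of currents and a self-adjoint operator $S$, put
$$\lambda_X(S)=\sup\{\langle g,Sg\rangle: g\in X,\ \|g\|\le1\}\ge0.$$

Let $\mathcal K$ be a finite-dimensional compact convex set of conductivities, and $c$ a linear functional. Given data $Y$ and $\delta\ge 0$, consider
$$\text{minimize } c(\sigma)\quad\text{subject to}\quad\sigma\in\mathcal K,\quad\lambda_X(\Lambda(\sigma)-Y)\le\delta.\tag{P}$$
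The constraint says that $\Lambda(\sigma)\preceq Y+\delta I$ on $X$. It is convex [1].

We call $(c,X)$ **exact** if every $\hat\sigma\in\mathcal K$ is the unique minimizer of (P) for $Y=\Lambda(\hat\sigma)$ and $\delta=0$. We call it **$M$-stable** if, for all $\sigma,\hat\sigma\in\mathcal K$,
$$c(\sigma)\le c(\hat\sigma)\quad\Longrightarrow\quad\|\sigma-\hat\sigma\|_\infty\le M\lambda_X(\Lambda(\sigma)-\Lambda(\hat\sigma)).$$
Stability implies exactness. If $Y$ is within $\delta$ of $\Lambda(\hat\sigma)$ on $X$, then $\hat\sigma$ is feasible, so every minimizer is within $2M\delta$ of $\hat\sigma$. Exchanging $\sigma$ and $\hat\sigma$ if necessary shows that the inverse problem is Lipschitz stable with constant $M$.

### 1.2 Previous results

Harrach [1] proved that a stable pair with $\dim X<\infty$ exists when $\mathcal K=[a,b]^n$ consists of piecewise constant conductivities. He left open how to determine $c$, $\dim X$ and $M$.

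- Constructive criteria are known for a simpler Robin problem [2, 3].
- Alberti, Petit, Poon and Waldspurger [4] estimated the parameters of (P) numerically for radial conductivities. They found the method accurate only for very small problems.
- The convex lifting approach of [5] is conditional on a source condition.
- Harrach's recent globally convergent solver [6] uses global search steps.
- Uniqueness and Lipschitz stability from finitely many measurements hold in finite-dimensional piecewise analytic spaces [7]. Identification is even possible from $2n+1$ random scalar measurements or one generic current [8, 9, 10]. These results do not provide a convex program.
- The Lipschitz constant of Alessandrini and Vessella [11] for $n$ pixels grows at least exponentially in a power of $n$ (Rondi [12]). I know of no previous singly exponential upper bound for piecewise constant conductivities.

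### 1.3 New results

Fix $0<a<b$ and put $K=b/a$. For pixel conductivities, $\mathcal K$ is the box of all pixel values in $[a,b]$, and $c(\sigma)=\sum c_j\sigma_j$. We will prove estimates of the form
$$\sum_jc_j|\sigma_j-\hat\sigma_j|\le2\,c(\sigma-\hat\sigma)+M\lambda_X(\Lambda(\sigma)-\Lambda(\hat\sigma))\qquad(\sigma,\hat\sigma\in\mathcal K).\tag{1}$$
Our weights satisfy $c_j\ge1$, so (1) implies $M$-stability.

Write $B_r=B(0,r)$. Let $A\ge1$ and $0<h\le\frac12$. Let $P_1,\dots,P_n\subset B_1\subset\mathbb R^2$ be disjoint Lipschitz domains, and put
$$\Gamma=\bigcup_j\partial P_j,\qquad \rho_j=\sup_{x\in P_j}|x|.$$
We call them an **$(A,h)$-mesh** if there are points $y_j\in\overline{P_j}$ with $|y_j|=\rho_j$ such that:

- **(G1)** The length of $\Gamma$ in any closed disc of radius $r$ is at most $Ar(1+r/h)$. Every component of $\Gamma$ has diameter at least $h$.
- **(G2)** $\rho_i^2+\rho_j^2-2x\cdot y_j\ge h^2$ whenever $i\ne j$ and $x\in P_i$.
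- **(G3)** For $0<r\le h/4$, the set $P_j\cap B(y_j,4r)$ contains a disc of radius $r$.

Section 4.3 verifies two examples.

- **Square grids.** Any family of cells of $h\mathbb Z^2$ contained in $B_1$ is an $(8,h)$-mesh.
- **Polar grids.** Divide $B_R$, $R\le1$, into $N\ge2$ rings of width $h=R/N$. Divide the $l$-th ring from the centre into $n_l$ congruent sectors, where $1\le n_l\le2l-1$. This is a $(25,h)$-mesh. Taking $n_l=1$ gives radial conductivities. Taking $n_l=2l-1$ gives $N^2$ pixels of equal area.

Define
$$\boxed{\ \tau=10^4A(1+\log K)\,h^{-2}\log(2AK/h),\qquad c_j=e^{\tau\rho_j^2}\quad(1\le j\le n).\ }\tag{2}$$
For $\Omega=B_1$, let $X_m$ consist of those restrictions to $\Sigma$ of trigonometric polynomials of degree at most $m$ that have mean zero on $\Sigma$. Its dimension is $2m$. We also use the $H^{-1/2}$ norm
$$\|g\|_*=\sup\{\langle g,v\rangle:\|\nabla v\|_{L^2(\Omega)}\le1\}.$$

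**Theorem 1 (explicit planar program).** Let $P_1,\dots,P_n$ be an $(A,h)$-mesh with weights (2).

(a) Let $\Omega=B_1$, and suppose that the mesh lies in $B_R$ with $R<1$. Treat $P_0=B_1\setminus\bigcup_{j\ge1}\overline{P_j}$ as one more pixel of unknown conductivity. There is $q=q(R,\Sigma)$ such that (1) holds with
$$c_0=e^{8q\tau},\qquad X=X_m\ \text{ for any } m\ge5q^2\tau,\qquad M=b^2e^{20q^3\tau}.$$
For $\Sigma=\partial B_1$ one can take $q=\max\{1,1/\log(1/R)\}$.

(b) Suppose instead that the mesh partitions a Lipschitz domain $\Omega$, and that $\Sigma=\partial\Omega$. Then (1) holds with $M=b^2e^{3\tau}$ and $X=H^{-1/2}_\diamond(\partial\Omega)$, normed by $\|\cdot\|_*$. By density, $(c,L^2_\diamond(\partial\Omega))$ is exact.

If $n\asymp h^{-2}$ and the other parameters are fixed, then $\tau=O(n\log n)$.

The next result shows that large weights and many currents are unavoidable.

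**Theorem 2 (lower bounds).** In the setting of Theorem 1(a), take a polar grid with $N$ rings and put $\alpha=(1+K)/2$. Every exact pair $(c,X)$, even with $X=L^2_\diamond(\Sigma)$, has positive weights satisfying
$$\frac{\max_{j\ge1}c_j}{\min_{j\ge1}c_j}\ge\alpha^{(1/2-o(1))N^2}.$$
If $\Sigma=\partial B_1$ and $X=X_m$, then also
$$m\ge\Big(\frac38-o(1)\Big)\frac{\log\alpha}{\log4}\,N^2.$$
Here $o(1)\to0$ as $N\to\infty$, at a rate depending only on $K$.

Theorem 1 attains both bounds with $O(N^2\log N)$ in place of $N^2$.

**Theorem 3 (piecewise analytic conductivities).** Let $d\ge2$, and let $\Omega$ be partitioned into Lipschitz domains $P_1,\dots,P_n$. Let $V\subset L^\infty(\Omega)$ be a finite-dimensional space of functions whose restrictions to each $P_j$ extend real-analytically near $\overline{P_j}$. Let $\mathcal K\subset V$ be a compact convex set of functions with positive essential infimum. Let $X_1\subset X_2\subset\cdots$ be any finite-dimensional spaces with dense union in $L^2_\diamond(\Sigma)$.

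Then there are $c\in V^*$ and $M$ such that $(c,X_m)$ is $M$-stable for all large $m$.

This contains the convex reformulations of [1]. It also covers continuous and discontinuous finite elements of any degree.

**Theorem 4 (voxels in any dimension).** Let the Lipschitz domain $\Omega$ be partitioned into $n\ge2$ unit cubes of the lattice $\mathbb Z^d$, and let $\Sigma$ be a boundary face of $P_1$. Let $\ell_j$ be the number of cubes in a shortest face-connected chain from $P_1$ to $P_j$, and put $D=\max\ell_j$. Let $X_m$ be spanned by the nonconstant products $\prod_{i<d}\cos(\pi k_ix_i)$, $0\le k_i\le m$, on $\Sigma\cong(0,1)^{d-1}$.

There is $Q_0(d,K)$ such that, for every $Q\ge Q_0$, estimate (1) holds with
$$c_j=(2n)^{Q^{D(D-\ell_j)}},\qquad m\ge(2n)^{Q^{D^2}},\qquad M=a^2(2n)^{Q^{D^2}}.$$

The numerical constants are not optimized. Theorem 3 is nonconstructive, and no optimality is claimed for $M$ or for Theorem 4.

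## 2. Three tools

We use the standard monotonicity inequalities (see [13]). With $u=u^g_{\hat\sigma}$,
$$\int_\Omega(\hat\sigma-\sigma)|\nabla u|^2\le\langle g,(\Lambda(\sigma)-\Lambda(\hat\sigma))g\rangle\le\int_\Omega\Big(\frac1\sigma-\frac1{\hat\sigma}\Big)\hat\sigma^2|\nabla u|^2.\tag{3}$$
Write $E_i(u)=\int_{P_i}|\nabla u|^2$. The following criterion is a variant of the argument in [1].

**Lemma 5.** Suppose that $p$ pixels partition $\Omega$ and that all $c_i>0$. Suppose that for every $\hat\sigma\in\mathcal K$ and every $j$ there is $0\ne g\in X$ whose energies $E_i=E_i(u^g_{\hat\sigma})$ satisfy
$$\sum_{i\ne j}\frac{c_j}{c_i}E_i\le\frac{E_j}{3p},\qquad\|g\|^2\le G\,\frac{E_j}{c_j}.\tag{4}$$
Then (1) holds with $M=3pG$.

*Proof.* Put $x_i=c_i(\sigma_i-\hat\sigma_i)$, $s_\pm=\sum_i\max(\pm x_i,0)$ and $\lambda=\lambda_X(\Lambda(\sigma)-\Lambda(\hat\sigma))$. By (3),
$$-\sum_i x_iE_i/c_i\le\lambda\|g\|^2.$$
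Hence (4) gives $-x_j\le s_+/(3p)+G\lambda$. Summing over the negative $x_j$ gives $3s_--s_+\le3pG\lambda$. Now use $s_++s_-=2(s_+-s_-)+(3s_--s_+)$. ∎

The third tool is the usual duality behind quantitative Runge approximation (compare [14]).

**Lemma 6.** Let $\mathcal T:X\to\mathcal H$ be a linear map between real Hilbert spaces, with $\dim X<\infty$. Suppose that $y\in\mathcal H$ satisfies
$$\langle y,F\rangle\le\varepsilon\|F\|+H\|\mathcal T^*F\|\qquad(F\in\mathcal H).$$
Then some $g\in X$ satisfies $\|g\|\le H$ and $\|\mathcal Tg-y\|\le\varepsilon$.

*Proof.* The right side is the support function of the closed convex set $\{\mathcal Tg+e:\|g\|\le H,\ \|e\|\le\varepsilon\}$. ∎

To apply it we use, for $x,y\ge0$, $0<\theta<1$ and $0<\varepsilon\le1$,
$$Cx^\theta y^{1-\theta}\le\tfrac\varepsilon2y+Hx,\qquad H=(2C/\varepsilon)^{1/\theta}.\tag{5}$$
This follows by separating the cases $Hx\le y$ and $Hx>y$.

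## 3. Solutions that peak at one pixel

Relative to the weight $e^{\tau|x|^2}$, the function $e^{2\tau x\cdot y}$ peaks at $x=y$, as is familiar from Fock spaces. We construct solutions with approximately this energy profile. We use the Bers–Vekua similarity principle [15], in the spirit of the exponentially growing solutions of [16]. The main point is that the error in the exponent is controlled by the length of $\Gamma$, independently of the frequency.

Put
$$T=\tau h^2,\qquad t=\frac h{2000AK\tau^2},\qquad L=A(1+\log K)\log(6/t).$$
Let $Z=2AK/h\ge4$. Since $1+\log K\le K$ and $(\log Z)^2\le Z$,
$$6/t\le1.2\cdot10^{12}(Z/2)^5Z\le Z^{24}.$$
Also, (G3) gives $n\le16/h^2$. Consequently
$$300L\le T\le\tau/4,\qquad e^L\ge12000K\tau^2\ge100(n+1),\qquad K^4\le e^\tau.\tag{6}$$

**Proposition 7.** Let $\sigma:\mathbb R^2\to[a,b]$ be constant on each of $P_1,\dots,P_n$ and on the complement of their union. For each $j\ge1$ there is a solution $u\in H^1_{\rm loc}(\mathbb R^2)$ of $\nabla\cdot\sigma\nabla u=0$ with
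$$E_j(u)=1,\qquad\sum_{i\ge1,\ i\ne j}\frac{c_j}{c_i}E_i(u)\le e^{-T/2},\qquad\int_{B_1}|\nabla u|^2\le e^\tau.$$

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$, and put $k=\tau y_j$.

**Step 1: smoothed conductivities.** For $0<\varepsilon\le t$, let $\phi_\varepsilon\ge0$ be a mollifier supported in $B_\varepsilon$. Set
$$\sigma_\varepsilon=\exp(\phi_\varepsilon*\log\sigma),\qquad\mu=\tfrac12\bar\partial\log\sigma_\varepsilon.$$
The jumps of $\log\sigma$ lie on $\Gamma$ and have size at most $\log K$. Thus
$$|\mu|\le\tfrac14(\log K)\,\phi_\varepsilon*(\mathcal H^1|_\Gamma).\tag{7}$$
Consider the equation
$$s(z)=\frac1\pi\int_{\mathbb C}\frac{\mu(\zeta)\,e^{-2i\operatorname{Im}(\bar k\zeta+s(\zeta))}}{z-\zeta}\,d^2\zeta.$$
Its right side maps $C(\overline{B_2})$ continuously into a bounded equicontinuous set. Schauder's theorem gives a solution, which the formula extends to a bounded continuous function in $H^1_{\rm loc}(\mathbb C)$.

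For any $C_0>0$, the function $f=C_0e^{\bar kz+s}$ satisfies $\bar\partial f=\mu\bar f$. If we write $f=\sigma_\varepsilon^{1/2}v_1+i\sigma_\varepsilon^{-1/2}v_2$ with $v_1,v_2$ real, this equation becomes
$$\sigma_\varepsilon\partial_1v_1=\partial_2v_2,\qquad\sigma_\varepsilon\partial_2v_1=-\partial_1v_2.$$
Hence $u_\varepsilon=(a/\sigma_\varepsilon)^{1/2}\operatorname{Re}f$ solves $\nabla\cdot\sigma_\varepsilon\nabla u_\varepsilon=0$, and $|u_\varepsilon|\le|f|$.

**Step 2: oscillation of $s$.** Let $\mathcal N=\{z:\operatorname{dist}(z,\Gamma)<2t\}$. We claim that
$$|s(z)-s(z')|\le L(1+|z-z'|/h)\qquad(z,z'\notin\mathcal N).\tag{8}$$
Let $\Gamma'$ be a translate of $\Gamma$ by at most $\varepsilon$. If $\zeta\in\Gamma'$ and $r=|z-\zeta|\le|z'-\zeta|$, then
$$\Big|\frac1{z-\zeta}-\frac1{z'-\zeta}\Big|\le\min\Big\{\frac2r,\frac{|z-z'|}{r^2}\Big\}.$$
The distances from $z$ to points of $\Gamma'$ lie in an interval $[r_0,r_0+2]$ with $r_0\ge t$. This interval is covered by at most $\log_2(6/t)$ intervals $[r,2r]$. By (G1), each contributes at most $4A(1+|z-z'|/h)$ to the integral over $\Gamma'$. The points closer to $z'$ are treated in the same way.

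By (7), averaging over the translates gives
$$|s(z)-s(z')|\le\frac{\log K}{4\pi}\,8A\,(1+|z-z'|/h)\log_2(6/t).$$
Since $2/(\pi\log2)<1$, this proves (8).

**Step 3: lower bound on $P_j$.** Put $r=h^2/(64\rho_j)$. By (G3) we have $\rho_j\ge h/4$, so $4t\le r\le h/16$. Choose a disc $B(z_j,r)\subset P_j\cap B(y_j,4r)$. Then $|z_j-y_j|\le3r$ and $|k|r=T/64$. Fix $C_0$ by requiring
$$|f(z_j)|=e^{k\cdot(z_j-y_j)}\ge e^{-3T/64}.$$

On $B(z_j,r/2)$ the function $s$ is holomorphic, and $|s-s(z_j)|\le2L$ by (8). Cauchy's estimate gives $|s'(z_j)|\le4L/r$. By (6),
$$|f'(z_j)|\ge\frac{T/64-4L}r\,|f(z_j)|\ge\frac2r|f(z_j)|.$$
Since $|f'|^2$ is subharmonic on this disc,
$$\int_{B(z_j,r/2)}|\nabla u_\varepsilon|^2\ge\frac\pi Ke^{-3T/32}.\tag{9}$$

**Step 4: weighted upper bound.** Define
$$\eta(x)=\exp\big(-k\cdot(x-y_j)-(L+1)|x-y_j|/h\big),\qquad w=\eta u_\varepsilon.$$
Then $|\nabla\eta|\le2\tau\eta$. Since $s$ is bounded, $w\in L^2(\mathbb R^2)$. Outside $\mathcal N$, estimate (8) gives $|w|\le e^{2L-|x-y_j|/h}$. Hence
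$$\int_{\mathbb R^2\setminus\mathcal N}w^2\le\tfrac\pi2h^2e^{4L}.$$
Test the equation with $\eta^2u_\varepsilon$, using cutoffs at infinity. This gives $\int\sigma_\varepsilon|\nabla w|^2=\int\sigma_\varepsilon u_\varepsilon^2|\nabla\eta|^2$, so
$$\|\nabla w\|_2^2\le4K\tau^2\|w\|_2^2.$$

It remains to control $w$ on $\mathcal N$. For $x\in\mathcal N$, the diameter condition in (G1) shows that $\Gamma\cap B(x,4t)$ has length at least $2t$. The total length of $\Gamma$ is at most $2A/h$. Fubini's theorem therefore gives
$$|\mathcal N|\le16\pi At/h\le1/(32K\tau^2).$$
By Ladyzhenskaya's inequality $\|w\|_4^4\le2\|w\|_2^2\|\nabla w\|_2^2$,
$$\int_{\mathcal N}w^2\le|\mathcal N|^{1/2}\|w\|_4^2\le(8K\tau^2|\mathcal N|)^{1/2}\|w\|_2^2\le\tfrac12\|w\|_2^2.$$
Thus $\|w\|_2^2\le\pi h^2e^{4L}$, and
$$\int\eta^2|\nabla u_\varepsilon|^2\le\big(\|\nabla w\|_2+2\tau\|w\|_2\big)^2\le16\pi K\tau^2h^2e^{4L}.\tag{10}$$

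**Step 5: the limit.** These bounds are independent of $\varepsilon$. Along a sequence $\varepsilon\to0$, the functions $u_\varepsilon$ converge weakly in $H^1_{\rm loc}$ to some $u$. Since $\sigma_\varepsilon\to\sigma$ boundedly and almost everywhere, $\nabla\cdot\sigma\nabla u=0$.

Estimate (10) passes to the limit by lower semicontinuity. So does (9), because the $u_\varepsilon$ are harmonic on $B(z_j,3r/4)$ and therefore converge smoothly on smaller discs. Rescale $u$ so that $E_j(u)=1$. By (6),
$$\int\eta^2|\nabla u|^2\le16K^2\tau^2h^2e^{4L+3T/32}\le e^{6L+3T/32}\le e^{T/8}.\tag{11}$$

For $x\in P_i$ with $i\ne j$, put $\Delta=\rho_i^2+\rho_j^2-2x\cdot y_j$. We have $\Delta\ge h^2$ by (G2), and also $\Delta\ge|x-y_j|^2$. Hence $\Delta\ge h|x-y_j|$, and
$$\eta(x)^2=\frac{c_j}{c_i}\,e^{\tau\Delta-2(L+1)|x-y_j|/h}\ge\frac{c_j}{c_i}\,e^{(T-2L-2)\Delta/h^2}\ge\frac{c_j}{c_i}\,e^{3T/4}.$$
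On $B_1$ we have
$$\eta^{-2}\le\exp\big(2\tau\rho_j(1-\rho_j)+4(L+1)/h\big)\le e^{3\tau/4}.$$
Together with (11), these two bounds prove the proposition. ∎

## 4. Proof of Theorem 1

The weak formulation gives
$$a\|\nabla u^g_\sigma\|_{L^2(\Omega)}\le\|g\|_*\le b\|\nabla u^g_\sigma\|_{L^2(\Omega)}.\tag{12}$$

For part (b), extend the conductivity by $a$ outside $\Omega$. Let $g$ be the Neumann data of the solution in Proposition 7. By (6) and (12), condition (4) holds with $G=b^2e^{2\tau}$. Lemma 5, whose proof applies to either norm on currents, gives (b).

For part (a), we must replace these Neumann data by currents in $X_m$.

### 4.1 Approximation of currents

Let $\mathbb T=\partial B_1$, and extend currents on $\Sigma$ by zero. For a mean-zero current with Fourier coefficients $\hat g_l$,
$$\|g\|_*^2=2\pi\sum_{l\ne0}\frac{|\hat g_l|^2}{|l|},\qquad\|\nabla u_1^g\|^2_{L^2(B_R)}=2\pi\sum_{l\ne0}R^{2|l|}\frac{|\hat g_l|^2}{|l|}.\tag{13}$$
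Here $u_1^g$ is the solution for conductivity $1$. In particular, $\|g\|_*\le\|g\|$.

**Lemma 8.** There is $q=q(R,\Sigma)\ge\max\{1,1/\log(1/R)\}$ with the following properties. For $\Sigma=\mathbb T$, equality is allowed.

(i) If $g^*\in L^2_\diamond(\mathbb T)$, $\beta\ge1$ and $m\ge q\beta$, then some $g\in X_m$ satisfies
$$\|g\|\le e^{q\beta}\|g^*\|_*,\qquad\|\nabla u_1^{g-g^*}\|_{L^2(B_R)}\le e^{-\beta}\|g^*\|_*.$$

(ii) $\|g\|\le e^{qm}\|g\|_*$ for all $g\in X_m$.

*Proof.* For $\Sigma=\mathbb T$, truncate $g^*$ at degree $\lfloor q\beta\rfloor$. Both claims then follow from (13).

For general $\Sigma$, let $\mathcal A=\{\sqrt R<|z|<1/\sqrt R\}$. Constants in this proof depend only on $R$ and $\Sigma$. There is $\theta\in(0,1)$ such that bounded holomorphic functions on $\mathcal A$ satisfy
$$\|f\|_{C^1(\mathbb T)}\le C\|f\|_{L^2(\Sigma)}^\theta\|f\|_{L^\infty(\mathcal A)}^{1-\theta}.\tag{14}$$
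Indeed, if $|f|\le1$, then $f$ is uniformly Lipschitz on $\mathbb T$, so $|f|\le C\|f\|_{L^2(\Sigma)}^{2/3}$ on a fixed closed subarc of $\Sigma$. The two-constants theorem in the complement of that arc, followed by Cauchy's estimate, gives (14).

Let $\mathsf P$ multiply the $l$-th Fourier coefficient by $R^{|l|}$. Let $\Pi$ and $\Pi_m$ be the orthogonal projections of $L^2(\mathbb T)$ onto $L^2_\diamond(\Sigma)$ and $X_m$. Normalize $\|g^*\|_*=1$.

For $F\in L^2(\mathbb T)$, the function $f=\mathsf PF$ extends holomorphically to $\mathcal A$, with $|f|\le C\|F\|$. Apply (14) to $f$ minus its mean on $\Sigma$. This gives
$$\langle\mathsf Pg^*,F\rangle=\langle g^*,f\rangle\le C\|\Pi f\|^\theta\|F\|^{1-\theta}.$$
The projection $\Pi-\Pi_m$ annihilates trigonometric polynomials of degree at most $m$. Hence $\|(\Pi-\Pi_m)f\|\le R^m\|F\|$. With $\varepsilon=e^{-\beta}$, inequality (5) yields
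$$\langle\mathsf Pg^*,F\rangle\le(\varepsilon/2+HR^m)\|F\|+H\|\Pi_m\mathsf PF\|,\qquad H\le e^{C\beta}.$$
For large $q$ we have $H\le e^{q\beta}$ and $HR^m\le\varepsilon/2$. Lemma 6 with $\mathcal T=\mathsf P|_{X_m}$, together with (13), proves (i).

For (ii), write $g=p|_\Sigma$ with $p$ a trigonometric polynomial of degree at most $m$. We have $\|p\|_{L^\infty(\mathcal A)}\le C^m\|p\|_{C^1(\mathbb T)}$. So (14) gives $\|p\|_{C^1(\mathbb T)}\le C^m\|g\|$, with a larger $C$. Now use $\|g\|^2=\langle g,p\rangle\le C\|g\|_*\|p\|_{C^1(\mathbb T)}$. ∎

### 4.2 Proof of part (a)

It suffices to treat $m=\lceil5q^2\tau\rceil$. Fix $\sigma\in\mathcal K$ and extend it by $\sigma_0$. Since $\sigma=\sigma_0$ outside $B_R$, subtracting the weak formulations gives
$$\|\nabla(u_\sigma^g-u_{\sigma_0}^g)\|_{L^2(B_1)}\le(K-1)\|\nabla u_{\sigma_0}^g\|_{L^2(B_R)}.$$
Therefore
$$\|\nabla u^g_\sigma\|_{L^2(B_R)}\le(K/a)\|\nabla u_1^g\|_{L^2(B_R)}.\tag{15}$$
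We now verify (4) with $p=n+1$.

**The pixels $j\ge1$.** Let $g^*$ be the Neumann data of the solution $u$ in Proposition 7. Then $\|g^*\|_*\le be^{\tau/2}$. Choose $g$ by Lemma 8(i) with $\beta=2\tau$, and write $E_i=E_i(u_\sigma^g)$. By (15) and (12),
$$\|\nabla(u^g_\sigma-u)\|_{L^2(B_R)}\le K^2e^{-3\tau/2}\le e^{-\tau},\qquad E_0\le K^2e^{(4q+1)\tau}.$$
Thus $E_j\ge\frac12$. Since $1\le c_i\le e^\tau$ for $i\ge1$,
$$\sum_{i\ne j}\frac{c_j}{c_i}E_i\le2e^{-T/2}+2e^{-\tau}+K^2e^{(2-4q)\tau}\le5e^{-T/2}\le\frac{E_j}{3(n+1)}.$$

**The pixel $j=0$.** Since $\dim X_m=2m$, some nonzero $g\in X_m$ has $\hat g_l=0$ for all $|l|<m$. By (13), (15) and (12),
$$\sum_{i\ge1}E_i\le K^4R^{2m}\sum_{i\ge0}E_i\le e^{-9q\tau}\sum_{i\ge0}E_i.$$
Consequently
$$\sum_{i\ge1}\frac{c_0}{c_i}E_i\le2e^{-q\tau}E_0\le\frac{E_0}{3(n+1)}.$$

**The norm of the current.** In both cases, Lemma 8(ii) and (12) give
$$\|g\|^2\le b^2e^{2qm}\sum_iE_i\le b^2e^{2qm}c_0\sum_i\frac{E_i}{c_i}\le2b^2e^{19q^3\tau}\frac{E_j}{c_j}.$$
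Since $6(n+1)\le e^\tau$, Lemma 5 completes the proof. ∎

### 4.3 The two grids

**Square grids.** Let $y_j$ be the corner of $P_j$ farthest from the origin. Condition (G3) is clear, and (G1) follows by counting grid lines. The expression in (G2) is a sum of two nonnegative terms, one for each coordinate. A coordinate in which the two cells occupy different intervals contributes at least $h^2$.

**Polar grids.** Let $y_j$ be the midpoint of the outer arc, or any point of the outer circle if $n_l=1$. Since $l\sin(\pi/(2l))\ge1$,
$$B(y_j,h)\cap B_{\rho_j}\subset P_j.$$
This gives (G3), and it gives (G2) when $\rho_i\le\rho_j$. When $\rho_i>\rho_j$, the expression in (G2) is at least $(\rho_i-\rho_j)^2\ge h^2$.

A disc of radius $r$ meets at most $1+2r/h$ of the circles, each in length at most $2\pi r$. The midpoints of the radial edges are $h$-separated. So the disc meets at most $4(1+r/h)^2$ radial edges, each in length at most $\min(h,2r)$. The total length is at most $(4\pi+12)r(1+r/h)$, which proves (G1).

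### 4.4 A consequence for reconstruction

In Theorem 1(a), take $m=\lceil 5q^2\tau\rceil$ and exact data. The convex function
$$J(\sigma)=2c(\sigma)+M\lambda_{X_m}(\Lambda(\sigma)-\Lambda(\hat\sigma))$$
satisfies $J(\sigma)-J(\hat\sigma)\ge\|\sigma-\hat\sigma\|_\infty$ by (1). For fixed $a,b,R,\Sigma$, it lies between $0$ and $e^{O(\tau)}$ on the box.

The ellipsoid method minimizes a convex function bounded by $B$ on an $n$-dimensional cube to accuracy $\varepsilon$ with $O(n^2\log(nB/\varepsilon))$ evaluations of the function and a subgradient [17]. For $n\asymp h^{-2}$ and fixed $A$, it therefore recovers $\hat\sigma$ to accuracy $\varepsilon$ with
$$O\big(n^3\log n+n^2\log(1/\varepsilon)\big)$$
exact evaluations of the forward matrix and its derivative. No initial guess is needed.

## 5. Proof of Theorem 2

Let $(c,X)$ be exact, and let $\hat\sigma$ lie in the interior of the box. Increasing one coordinate of $\hat\sigma$ preserves feasibility. Hence every $c_j>0$.

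**A necessary condition on $c$.** Suppose that $\sum_j\xi_jE_j(u^g_{\hat\sigma})\ge0$ for all $g\in X$. For small $\varepsilon>0$, define $\sigma$ by
$$1/\sigma=1/\hat\sigma-\varepsilon\xi/\hat\sigma^2.$$
It is feasible by the second inequality in (3), and $\sigma=\hat\sigma+\varepsilon\xi+O(\varepsilon^2)$. Hence $c(\xi)\ge0$.

For $1\le l\le N$, put
$$I_l=\int_{B_{lh}}|\nabla u^g_{\hat\sigma}|^2,\qquad W_l=\sum_{P_j\subset B_{lh}}c_j.$$
We have shown that a homogeneous linear inequality among the $I_l$, valid for all $g\in X$ at one interior $\hat\sigma$, also holds for the $W_l$. For radial $\hat\sigma$, the energies are additive over angular frequencies $\nu\ge1$. So it suffices to check one frequency at a time.

**Constant conductivity.** At frequency $\nu$, $I_l$ is proportional to $l^{2\nu}$. Therefore $W_2\ge4W_1$. If $\Sigma=\mathbb T$ and $X=X_m$, only frequencies $\nu\le m$ occur, and so
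$$W_N\le4^mW_{\lceil N/2\rceil}.\tag{16}$$

**One jump.** Fix $2\le l<N$. Let $\hat\sigma$ equal $b'$ on $B_{lh}$ and $a'$ outside, where $a<a'<b'<b$. Put $\alpha'=(1+b'/a')/2$ and $r=|x|/(lh)$. At frequency $\nu$, the radial factor of the solution is proportional to
$$r^\nu\quad(r\le1),\qquad\alpha'r^\nu+(1-\alpha')r^{-\nu}\quad(r\ge1).$$
For $r=(l+1)/l$, integration gives
$$I_{l+1}/I_l=1+\alpha'^2(r^{2\nu}-1)+(1-\alpha')^2(1-r^{-2\nu}).$$
Put
$$p=\frac{\log((l+1)/l)}{\log(l/(l-1))}\ge\frac{l-1}l.$$
Then $r^{2\nu}=(I_{l-1}/I_l)^{-p}$. Hence
$$I_{l+1}\ge I_l\,\Phi(I_{l-1}/I_l),\qquad\Phi(x)=1+\alpha'^2(x^{-p}-1).$$

The function $\Phi$ is convex. Replacing it by its tangent at $W_{l-1}/W_l$ gives a homogeneous linear inequality valid for every $\nu$. Transfer this inequality to the $W_l$, and let $\alpha'\to\alpha$. We obtain
$$W_{l+1}/W_l\ge1+\alpha^2\big((W_l/W_{l-1})^p-1\big).\tag{17}$$

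**Iteration.** Put $Y_l=l\log(W_{l+1}/W_l)>0$ and $\gamma=2\log\alpha$. For $z\ge0$, concavity of the logarithm gives
$$\log(1+\alpha^2(e^z-1))=z+\log\big(e^{-z}+\alpha^2(1-e^{-z})\big)\ge z+\gamma(1-e^{-z}).$$
Using $z=Y_{l-1}/l$ in (17), we find
$$Y_1\ge1,\qquad Y_l\ge Y_{l-1}+\gamma l\,(1-e^{-Y_{l-1}/l}).$$
The right side is increasing in $Y_{l-1}$. So $Y_l\ge Z_l$, where $(Z_l)$ satisfies the same relations with equality.

The increments of $(Z_l)$ are at least $\gamma/2$, so $Z_l\gtrsim l$. The increments are therefore $\gtrsim l$, so $Z_l\gtrsim l^2$. It follows that the increments are asymptotic to $\gamma l$. Thus $Z_l/l\sim l\log\alpha$, and summation yields
$$\log\frac{W_N}{W_1}\ge\big(\tfrac12-o(1)\big)N^2\log\alpha,\qquad\log\frac{W_N}{W_{\lceil N/2\rceil}}\ge\big(\tfrac38-o(1)\big)N^2\log\alpha.$$
The grid has at most $N^2$ pixels, so the first inequality proves the bound on the weights. The second, together with (16), proves the bound on $m$. ∎

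## 6. Proof of Theorem 3

We show that the feasible directions at all conductivities lie in one convex cone that avoids zero. The sign argument goes back to Kohn and Vogelius [18]; see also [13]. The duality argument is that of localized potentials [19].

**Step 1: ordering the pixels.** Let $\Theta$ be the set of points on the boundaries of at least three of the sets $P_1,\dots,P_n,\mathbb R^d\setminus\overline\Omega$. It is closed. It is $\mathcal H^{d-1}$-null, because each of these sets has density $\frac12$ at almost every point of its boundary. Hence $\Omega\setminus\Theta$ is connected and $\Sigma\not\subset\Theta$.

We can therefore number the pixels and choose balls $U_j$ centred on $\partial P_j$ so that:

- $U_1\cap\Omega\subset P_1$, the centre of $U_1$ lies on $\Sigma$, and $U_1\cap\partial\Omega\subset\Sigma$;
- for $j\ge2$, $U_j\subset\Omega\cap(\overline{P_j}\cup\overline{P_i})$ for some $i<j$.

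Put $\omega_j=U_j\cap\partial P_j$.

**Step 2: the cone.** Let $\xi\in V$ be not identically zero on $P_j$. We claim that $\xi|_{P_j}$ has a strict constant sign near each point of an open dense subset of $\omega_j$.

In any nonempty open part of $\omega_j$, choose a point $x$ where the analytic extension of $\xi|_{P_j}$ has minimal vanishing order $k$. If $k=0$, we are done. Otherwise, some derivative $\psi$ of order $k-1$ vanishes on that part and satisfies $\nabla\psi(x)\ne0$. By invariance of domain, $\partial P_j$ coincides near $x$ with the analytic hypersurface $\{\psi=0\}$. Thus $\xi=\psi^k\xi_1$ with $\xi_1(x)\ne0$. Since $P_j$ lies locally on one side of the hypersurface, the claim follows.

For $0\ne\xi\in V$, let $j(\xi)$ be the first index with $\xi|_{P_j}\not\equiv0$. Let $\mathcal C$ consist of those $\xi\ne0$ for which the above sign is positive on an open dense subset of $\omega_{j(\xi)}$. The intersection of two open dense sets is open and dense. Hence $\mathcal C$ is closed under addition and multiplication by positive scalars. So $\mathcal C$ is convex, and $0\notin\mathcal C$.

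**Step 3: feasible directions lie in $\mathcal C$.** Suppose that $\sigma\in\mathcal K$, $0\ne\xi\in V$, and
$$\int_\Omega\xi|\nabla u^g_\sigma|^2\ge0\qquad\text{for all }g\in L^2_\diamond(\Sigma).\tag{18}$$
Assume that $\xi\notin\mathcal C$, and put $j=j(\xi)$. Some point of $\omega_j$ then has a neighbourhood $U\subset U_j$ such that $U\cap P_j$ is connected and $\xi<0$ there. Choose balls $B\Subset B'\Subset U\cap P_j$, and put
$$O=\Omega\setminus\big(P_1\cup\dots\cup P_{j-1}\cup(U\cap P_j)\big).$$
By (18), $\|\nabla u^g_\sigma\|_{L^2(B)}\le C\|\nabla u^g_\sigma\|_{L^2(O)}$ for all $g$.

Take a nonconstant solution $w$ of the conductivity equation in $B'$, and take $0\le\chi\in C_c^\infty(B)$ with $\chi\not\equiv0$. By Hahn–Banach there is an $L^2$ vector field $F$, zero outside $O$, such that
$$\int_\Omega(\chi\nabla w-F)\cdot\nabla u^g_\sigma=0\qquad\text{for all }g.$$
Let $v$ have mean zero on $\Sigma$ and solve
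$$\int_\Omega\sigma\nabla v\cdot\nabla\varphi=\int_\Omega(\chi\nabla w-F)\cdot\nabla\varphi\qquad(\varphi\in H^1(\Omega)).$$
Testing with $u^g_\sigma$ shows that $v=0$ on $\Sigma$.

Near a point of $\omega_1$ (chosen in $U$ if $j=1$), the zero extension of $v$ solves the equation whose coefficient is the analytic extension of $\sigma|_{P_1}$. It is therefore analytic, and so it vanishes there. Continue analytically inside each pixel, and repeat this argument across $\omega_2,\dots,\omega_{j-1}$ and $\omega_j\cap U$. We find that $v=0$ on $(U\cap P_j)\setminus\overline B$.

In particular, $v|_{B'}\in H^1_0(B')$. Take a test function $\varphi$ supported in $B'$ and equal to $w$ near $\overline B$. Then
$$0=\int_{B'}\sigma\nabla v\cdot\nabla w=\int\chi|\nabla w|^2>0.$$
This contradiction shows that $\xi\in\mathcal C$.

**Step 4: separation.** Let $\mathcal Z$ be the set of $\xi\in V$ with $\|\xi\|_\infty=1$ that satisfy (18) for some $\sigma\in\mathcal K$. It is compact. Its convex hull is compact and lies in $\mathcal C$, so it avoids zero. Hence some $c\in V^*$ is strictly positive on $\mathcal Z$.

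The set
$$\{(\hat\sigma,\xi)\in\mathcal K\times V:\ \|\xi\|_\infty=1,\ c(\xi)\le0\}$$
is compact. At each of its points, some unit current $g\in\bigcup_mX_m$ satisfies $-\int\xi|\nabla u^g_{\hat\sigma}|^2>0$. This inequality persists in a neighbourhood of the point. A finite cover gives $m$ and $M$ such that, at every point of the set, some unit $g\in X_m$ satisfies
$$-\int_\Omega\xi|\nabla u^g_{\hat\sigma}|^2\ge1/M.$$
Apply this to $\xi=(\sigma-\hat\sigma)/\|\sigma-\hat\sigma\|_\infty$ and use (3). ∎

## 7. Proof of Theorem 4

By scaling, assume $a=1$. Constants depend only on $d$ and $K$. Fix $\sigma$, an index $j$, and a shortest chain from $P_1$ to $P_j$. Let $O$ be the union of the cubes outside the chain. Let $B$ be the ball of radius $1/16$ at the centre of $P_j$.

Define $\mathcal Tg=\nabla u_\sigma^g|_{B\cup O}$ for $g\in X_m$. For a unit vector $F\in L^2(B\cup O)^d$, let $v$ have mean zero on $\Sigma$ and solve
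$$\int_\Omega\sigma\nabla v\cdot\nabla\varphi=\int_{B\cup O}F\cdot\nabla\varphi\qquad(\varphi\in H^1(\Omega)).$$
Then $\mathcal T^*F$ is the projection of $v|_\Sigma$ onto $X_m$, and $\|\nabla v\|_2\le1$. The Poincaré and trace inequalities give $\|v\|_{H^1}\le Cn$ on every cube of the chain, and $\|v\|_{H^{1/2}(\Sigma)}\le C$. Hence
$$\|v\|_{L^2(\Sigma)}\le\|\mathcal T^*F\|+Cm^{-1/2}.\tag{19}$$

**Propagation of smallness.** We use two standard facts about a harmonic function of $H^1$ norm at most $1$ on a fixed connected domain [20]. If its $L^2$ norm on a fixed ball is at most $\epsilon$, then it is at most $C\epsilon^\theta$ on any fixed compact subset. The same conclusion holds if, on a fixed flat boundary piece, its Neumann data vanish and its Dirichlet data have $L^2$ norm at most $\epsilon$.

To cross a face, let $U$ be the ball of radius $1/4$ at its centre, and let $x^*$ denote reflection in the face. Use $+$ for the earlier cube and $-$ for the later one. On $U^+$, the functions
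$$\sigma_+v(x)+\sigma_-v(x^*),\qquad v(x)-v(x^*)$$
have zero Neumann data and zero Dirichlet data on the face, respectively. By reflection, $v|_{U^+}$ therefore has a harmonic extension $v^+$ to $U$, with $\|v^+\|_{H^1(U)}\le C\|v\|_{H^1(U)}$. Comparing Cauchy data shows that on $U^-$,
$$v(x)=\kappa v^+(x)+(1-\kappa)v^+(x^*),\qquad\kappa=(1+\sigma_+/\sigma_-)/2.$$
So the first fact also carries smallness across the face.

Let $\epsilon_i$ be the $L^2$ norm of $v/(Cn)$ on the shell with radii $1/8$ and $1/4$ about the centre of the $i$-th cube of the chain. Let $\epsilon_0\le1$ be its $L^2$ norm on $\Sigma$. We have shown that $\epsilon_i\le C\epsilon_{i-1}^\theta$ for some $\theta=\theta(d,K)\in(0,1)$. Therefore
$$\epsilon_{\ell_j}\le C^{1/(1-\theta)}\epsilon_0^{\theta^D}.$$

**Construction of the current.** Put the origin at the centre of $P_j$. Let $\chi$ be a smooth cutoff equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$. Then
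$$\int_BF\cdot e_1=-\sigma_j\int v\,\Delta(\chi x_1)\le Cn\|v\|_{L^2(\Sigma)}^{\theta^D}.$$
Take $\varepsilon=1/(C_1c_j)$ with $C_1$ large. Since $c_j\ge2n$, inequality (5) applies with $H\le c_j^{C_2^D}$. We have $m\ge c_j^{Q^D}$, so $CHm^{-1/2}\le\varepsilon/2$ for large $Q$. Lemma 6 and (19) now give $g\in X_m$ with
$$\|g\|\le H,\qquad\|\nabla u^g_\sigma-e_1\mathbf 1_B\|_{L^2(B\cup O)}\le\varepsilon.$$

Thus $E_j\ge|B|/4$, the energy in $O$ is at most $\varepsilon^2$, and the total energy is at most $CH^2$. Every earlier cube $P_i$ of the chain has $c_i\ge c_j^{Q^D}$. Choosing first $C_1$ and then $Q_0$ large, we obtain
$$\sum_{i\ne j}\frac{c_j}{c_i}E_i\le c_j\varepsilon^2+CH^2c_j^{1-Q^D}\le\frac{E_j}{3n},\qquad3n\,\frac{c_j\|g\|^2}{E_j}\le c_j^{Q^D}\le(2n)^{Q^{D^2}}.$$
Lemma 5 completes the proof. ∎
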